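# A REFLECTION PROOF THAT THE CRITICAL SANDPILE ON $\mathbb Z$ IS NOT STABILIZABLE

Claude

*Autonomous unpublished manuscript*

Fey, Meester and Redig proved that the sandpile model on $\mathbb Z$, started from a nondegenerate product measure of density 1, almost surely cannot be stabilized. We give a short proof of this theorem, with no moment assumption beyond the mean. We sum the inequality that expresses stability twice, and then reverse the order of the heights in an interval. Neither the abelian property nor conservation of density is needed.

We also show that the conclusion holds on a half-line that loses grains at its endpoint.

**1. Introduction.** In the sandpile model of Bak, Tang and Wiesenfeld [1], every site of $\mathbb Z^d$ holds a number of grains, called its height. A site with $2d$ or more grains may *topple*, passing one grain to each neighbor. Attempts to relate the self-organized criticality of this model to an ordinary phase transition led to the following question [6, 10]. Draw the heights from a translation invariant measure with mean height, or *density*, $\rho$. Can all heights be brought below $2d$ with finitely many topplings at each site?

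For ergodic measures in $d=1$, the answer is yes if $\rho<1$ and no if $\rho>1$, while both answers occur at $\rho=1$ [10]. Fey, Meester and Redig [5, Theorem 3.2] settled the critical case for product measures: the answer is no, unless all heights equal 1. Their proof follows the empty sites as they are created, moved and filled by waves of topplings. It also relies on their theorems that the order of topplings is irrelevant and that stabilization conserves density. They give a shorter argument when the heights satisfy a central limit theorem [5, Theorem 3.5].

The simplest proof of the full statement that we know of is due to Levine, Murugan, Peres and Ugurcan [8, Lemma 4.4]. It concerns the divisible sandpile on any recurrent vertex-transitive graph, and on $\mathbb Z$ it implies the theorem of [5]. They first establish a least action principle and, by uniform integrability, conservation of density. These force the final configuration to be identically 1. They then resample one height and topple in two stages, which reduces the problem to showing that a single excess on top of the constant configuration cannot be stabilized. More recently, Bou-Rabee, Peres and Sava-Huss [2, Theorem 1.2] replaced conservation of density by an optimal stopping representation. Their result covers all infinite graphs of bounded degree, but at the critical density it assumes finite variance or symmetric heights.

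The proof below is specific to one dimension, and it needs no theory of the sandpile model. We never choose or compare toppling procedures, and we do not identify the final configuration. The toppling numbers need not be minimal, stationary or even measurable. The probabilistic input is the recurrence of a centered random walk, which we reprove in a few lines, and the invariance of a product measure under reversal of an interval.

Both steps of the proof have precedents. Lower bounds on toppling numbers by weighted sums of the heights appear in [6] and [8]. The symmetry of the area under a random walk between returns to zero underlies Sinai's work on the integrated simple random walk [11]. Vysotsky [12, Lemma 2] obtained it by time reversal for centered integer-valued walks of finite variance. Our contribution is the observation that this symmetry suffices to rule out stabilization.

Section 2 derives a necessary condition for stabilizability. In Section 3 we show that a critical product measure violates it, and we then treat the half-line. Section 4 lists two questions that the method leaves unanswered.

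**2. Topplings and stabilizability.** A *configuration* is a map $\eta:\mathbb Z\to\mathbb N=\{0,1,2,\dots\}$. It is *stable* if all its heights are at most 1. A toppling at $x$ moves one grain from $x$ to $x-1$ and one from $x$ to $x+1$. It is *legal* if the height at $x$ was at least 2. If each site $x$ topples $u(x)<\infty$ times, the resulting height at $x$ is $\eta(x)-2u(x)+u(x-1)+u(x+1)$.

DEFINITION 2.1. A configuration is *stabilizable* if some procedure of legal topplings, in which each site topples finitely often, results in a stable configuration. A probability measure is *stabilizable* if almost every configuration is.

The admissible procedures are specified in [5, Section 2], but the details play no role here. We use only that, for stabilizable $\eta$, the toppling numbers form a function $u:\mathbb Z\to[0,\infty)$ with

$$
\eta(x)-1\le 2u(x)-u(x-1)-u(x+1)\qquad\text{for all }x\in\mathbb Z. \tag{1}
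$$

Put $S_0=0$ and

$$
S_n=\sum_{x=1}^n(\eta(x)-1),\qquad A_n=S_1+\dots+S_n,\qquad L^+=\limsup_{n\to\infty}\frac{A_n}{n}.
$$

Define $L^-$ in the same way from $\eta(-1),\eta(-2),\dots$. Both $L^+$ and $L^-$ take values in $[-\infty,\infty]$.

LEMMA 2.2. *If (1) has a solution $u:\mathbb Z\to[0,\infty)$, then $L^+<\infty$, $L^-<\infty$ and*

$$
\eta(0)+L^++L^-\le 1. \tag{2}
$$

PROOF. Summing (1) over $x=1,\dots,k$ gives

$$
S_k\le \big(u(1)-u(0)\big)-\big(u(k+1)-u(k)\big).
$$

Summing this over $k=1,\dots,n$, and using $u(n+1)\ge0$, gives

$$
A_n\le n\big(u(1)-u(0)\big)+u(1). \tag{3}
$$

Hence $L^+\le u(1)-u(0)$. By symmetry, $L^-\le u(-1)-u(0)$. Adding these two inequalities to (1) at $x=0$ yields (2). $\square$

EXAMPLE 2.3. If $\eta(0)=2$ and all other heights are 1, then $L^+=L^-=0$. So (2) fails and $\eta$ is not stabilizable, as noted in [5, Example 2.7].

**3. Behavior at the critical density.** Throughout this section, $\mu$ is a translation invariant product measure on $\mathbb N^{\mathbb Z}$ with density $\mathbb E_\mu(\eta(0))=1$. Thus $(S_n)$ is an integer-valued random walk with mean zero. The following is Theorem 3.2 of [5].

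THEOREM 3.1. *If $\mathbb P_\mu(\eta(0)=0)>0$, then $\mu$ is not stabilizable. In fact, $\mu$-almost no configuration is stabilizable.*

We will show that, with positive probability, (2) fails just as it does in Example 2.3. For this we look at $A_n$ only at the times when $S_n=0$. That there are infinitely many such times is a theorem of Chung and Fuchs [3]. To keep the paper self-contained, we include the argument of Chung and Ornstein [4].

LEMMA 3.2. *Almost surely, $S_n=0$ for infinitely many $n$.*

PROOF. Otherwise the return probability is less than 1, and the expected number $G$ of visits to 0, counting time 0, is finite. By the Markov property at the first visit, the expected number of visits to any other integer is at most $G$. So for $\varepsilon>0$ and $m\ge1$,

$$
(2\varepsilon m+1)\,G\ \ge\ \sum_{n=1}^m\mathbb P_\mu(|S_n|\le\varepsilon n).
$$

The terms on the right tend to 1 by the weak law of large numbers. Dividing by $m$ and letting $m\to\infty$ gives $2\varepsilon G\ge1$, which is false for small $\varepsilon$. $\square$

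LEMMA 3.3. $\mathbb P_\mu(L^+\ge0)\ge\frac12$.

PROOF. Let $\tau_1<\tau_2<\cdots$ be the positive times at which $S_n=0$. They are a.s. finite by Lemma 3.2. Fix $j$ and $n$, and reverse the order of the heights $\eta(1),\dots,\eta(n)$. This operation preserves $\mu$, and it preserves $S_n$. When $S_n=0$, it replaces $S_k$ by

$$
S_n-S_{n-k}=-S_{n-k},\qquad 0\le k\le n.
$$

The number of zeros of the walk in $[0,n]$ is then unchanged, and $A_n$ changes sign because $S_0=S_n=0$. Therefore

$$
\mathbb P_\mu(\tau_j=n,\ A_n\ge0)=\mathbb P_\mu(\tau_j=n,\ A_n\le0).
$$

Summing over $n$ shows that $\mathbb P_\mu(A_{\tau_j}\ge0)\ge\frac12$ for every $j$. By Fatou's lemma, with probability at least $\frac12$ we have $A_{\tau_j}\ge0$ for infinitely many $j$. On this event $L^+\ge0$. $\square$

PROOF OF THEOREM 3.1. Since $\eta(0)$ has mean 1 and vanishes with positive probability, $\mathbb P_\mu(\eta(0)\ge2)>0$. The variables $\eta(0)$, $L^+$ and $L^-$ depend on disjoint sets of sites, so they are independent. Moreover, $L^-$ has the same law as $L^+$. By Lemma 3.3, the event

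$$
E=\{\eta(0)\ge2,\ L^+\ge0,\ L^-\ge0\}
$$

has probability at least $\frac14\mathbb P_\mu(\eta(0)\ge2)>0$. On $E$, Lemma 2.2 shows that (1) has no nonnegative solution. Hence $\mu$ is not stabilizable.

Solvability of (1) is a translation invariant property, so there is no nonnegative solution on any translate of $E$ either. The union of these translates is an invariant event of positive probability. It has probability 1, because product measures are ergodic. $\square$

This completes the proof of the theorem. A different zero–one law gives a one-sided strengthening. Consider the sandpile on $\{1,2,\dots\}$ in which all grains sent to site 0 are lost.

THEOREM 3.4. *If $\mathbb P_\mu(\eta(0)=0)>0$, then $L^+=\infty$ a.s., and the sandpile on the half-line is a.s. not stabilizable.*

PROOF. We use the Hewitt–Savage law [7]: a measurable function of an i.i.d. sequence that is invariant under all finite permutations is a.s. constant. It was applied to $L^+$ in this way by Lo and Wade [9, Section 4].

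Permuting $\eta(1),\dots,\eta(m)$ does not affect $S_k$ for $k\ge m$. It therefore changes $A_n$, for $n\ge m$, by an amount independent of $n$, and leaves $L^+$ unchanged. Thus $L^+$ a.s. equals a constant $c$, and $c\in[0,\infty]$ by Lemma 3.3.

Let $\eta'(x)=\eta(x+1)$. Then $A_n(\eta)=n(\eta(1)-1)+A_{n-1}(\eta')$, so $c=\eta(1)-1+c$ a.s. Since $\eta(1)$ is not a.s. equal to 1, we must have $c=\infty$.

If the half-line could be stabilized, its toppling numbers, extended by $u(0)=0$, would satisfy (1) for all $x\ge1$. These are the only sites used to derive (3), so we would have $L^+\le u(1)<\infty$. $\square$

**4. Some further questions.** The argument is qualitative and one-dimensional, and it does not answer the following.

1. *Rates.* Stabilize only the sites in $[-n,n]$. How fast does the number of topplings at the origin grow with $n$, when the heights have mean 1 and an arbitrary tail?

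2. *Higher dimensions.* It is asked in [5] whether the Poisson product measure fails to be stabilizable at its critical density in every dimension. Our proof never uses that $u$ is integer-valued. In dimension $d$, the analogue of (1) a.s. has a nonnegative real solution whenever $\rho<2d-1$ [8, Lemma 4.2], so any proof of nonstabilizability below that density has to use more than this real inequality.
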